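\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\per}{per}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\Fh}{\mathcal F_h}
\newcommand{\hh}{\mathsf h}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title[Strictly conservative pairs of every degree]{Strictly conservative $P_k$--$P_{k-1}$ finite element pairs of every degree $k\ge1$ on general simplicial meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
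We construct a stable and strictly conservative pair for the Stokes problem with piecewise linear velocity and piecewise constant pressure. It exists on every shape-regular simplicial mesh in every dimension $d\ge2$ and has a locally supported basis. It converges with optimal order when used with the plain cellwise gradient form, without penalty. We also construct $P_k$--$P_{k-1}$ pairs of optimal order, in the same generality, for all $k\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

A finite element pair for the Stokes problem is strictly conservative if its discrete velocity lies in $H(\dv)$ and has zero divergence. The velocity error is then independent of the pressure and of the viscosity; see the survey \cite{JLMNR}. We consider pairs that achieve this with the standard bilinear forms evaluated cell by cell, so that stability and consistency must come from the spaces alone.

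Among conforming pairs, the Scott--Vogelius $P_k$--$P_{k-1}$ pair is stable in two dimensions for $k\ge4$ in the absence of nearly singular vertices \cite{GS}. In three dimensions, stability for $k\ge4$ was recently obtained on Freudenthal meshes \cite{DMYZ,LL}, while general meshes remain open \cite{FNPS}. Conforming pairs of low order use rational functions or split cells \cite{GN14,GN18}. Nonconforming pairs on general meshes are usually built by adding bubbles of higher degree to an $H(\dv)$ element \cite{MTW,TW,GN12}.

Zeng, Zhang and Zhang \cite{ZZZ} found a $P_2$--$P_1$ pair on triangulations and proved first-order convergence. Liu and Zhang \cite{LZ} reduced it to a first-order pair whose pressure is piecewise constant and whose velocity is linear plus one quadratic function on each cell. Their result is two-dimensional and assumes that each boundary vertex has an interior neighbour. They regard their pair as one of lowest degree, because a natural linear candidate is numerically unstable.

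Linear velocities are available if the viscous form is changed. One may use interior penalties \cite{CKS} or weak gradients \cite{YZ,CHZZ}. Closest to our work, Li and Rui \cite{LR} add the whole lowest-order Raviart--Thomas space to the continuous linear fields and penalize the added component. John, Li, Merdon and Rui \cite{JLMR} extend this to degree $k$. Their form treats the two components separately and requires a stabilization when $k<d$.

We show that neither an enrichment of higher degree nor a change of the form is needed. \emph{For every $d\ge2$, every $k\ge1$ and every shape-regular simplicial mesh, there is a space of $H(\dv)$-conforming piecewise $P_k$ velocities that forms a uniformly stable, strictly conservative pair with all discontinuous $P_{k-1}$ pressures. The scheme converges with the optimal order $h^k$} (Theorem~\ref{thm:main}). The space contains the continuous $P_k$ fields and has a basis with small supports. The case $k=1$ improves the main result of \cite{LZ} in degree, dimension and mesh assumption. It cannot be lowered further, since the cellwise gradient of a piecewise constant field is zero. The case $k=2$ gives second order with polynomials of the same degrees as in \cite{ZZZ}.

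The common idea is to give up the face-by-face continuity of tangential moments. For $k=1$ we select a subspace of the space of \cite{LR} on which the divergence controls the Raviart--Thomas component. Dividing the pressures between a Lagrange and a Raviart--Thomas component follows \cite{JLMR}, and it is known that sufficiently coarse pressures are stable with Lagrange velocities (cf.\ \cite{BCDG}). To handle arbitrarily graded meshes we combine Verf\"urth's argument \cite{Ver} with shifted grids \cite{HM} and a discrete Cheeger inequality \cite{Dod}. For $k\ge2$ we start from a variant of Stenberg's vertex-continuous element \cite{Ste}. We then impose moment conditions on groups of faces, in the spirit of the generalized patch test \cite{Stu}.

Section~\ref{sec:pre} lists the properties required of a velocity space. Sections~\ref{sec:lin} and \ref{sec:high} construct the spaces for $k=1$ and $k\ge2$. Section~\ref{sec:scheme} proves the error estimates, and Section~\ref{sec:conc} discusses what remains open. Appendix~\ref{sec:app} proves that the linear candidate of \cite{LZ} is unstable.

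\subsection{Notations}
Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz polyhedron. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, and $\|\cdot\|_m$, $|\cdot|_m$ for the $H^m$ norm and seminorm. A further subscript indicates another domain. The space $L^2_0$ consists of the functions of mean zero. We use $(\nabla v)_{ij}=\partial_jv_i$, take the divergence of a matrix by rows, and set $\dev A=A-\frac1d(\operatorname{tr}A)I$.

Given $f\in L^2(\Omega)^d$ and $\varepsilon>0$, the Stokes problem asks for $(u,p)\in H^1_0(\Omega)^d\times L^2_0(\Omega)$ with
\begin{equation}\label{eq:stokes}
-\varepsilon^2\Delta u+\nabla p=f,\qquad \dv u=0 .
\end{equation}
Positive constants $c,C$ depend only on $\Omega$, $d$, $k$ and the shape-regularity constant $\gamma$ below. Each construction involves one auxiliary number ($\delta$ or $K$), which is fixed in terms of the same data.

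\section{Preliminaries}\label{sec:pre}

\subsection{Triangulations}
Let $\Th$ be a conforming mesh of $\Omega$ by closed simplices, called cells. A cell $T$ has diameter $h_T$, barycenter $x_T$, vertices $a_0,\dots,a_d$ and barycentric coordinates $\lambda_0,\dots,\lambda_d$. We assume only that $h_T$ is at most $\gamma$ times the inradius of $T$. Put $h=\max h_T$, and let $\hh$ be the function equal to $h_T$ on $T$. Let $\omega_T$ be the union of the cells meeting $T$. Since $\Omega$ is Lipschitz, the cells containing a vertex are connected through faces containing it. Hence $\omega_T$ consists of at most $C$ cells, of comparable sizes.

Let $\Fh$ and $\Fh^i$ be the sets of all faces and of interior faces, and let $h_F$ be the diameter of $F$. For $F=T^+\cap T^-$, the unit normal $n_F$ points out of $T^+$, and $[v]=v|_{T^+}-v|_{T^-}$. On a boundary face, $n_F$ points outward and $[v]=v$. With $\nabla_h$ the cellwise gradient, set
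\[
|v|_{1,h}=\|\nabla_hv\|,\qquad |v|_J^2=\sum_{F\in\Fh}h_F^{-1}\|[v]\|_F^2 .
\]

\subsection{Some known spaces and estimates}
Denote by $\PP^{k-1}_h$ the piecewise polynomials of degree at most $k-1$, and by $P_h$ the $L^2$ projection onto them. Put $\PP^{k-1}_{h0}=\PP^{k-1}_h\cap L^2_0(\Omega)$ and
\[
D_h^k=(\PP_h^k)^d\cap H_0(\dv,\Omega),\qquad S_h^k=(\PP_h^k)^d\cap H^1_0(\Omega)^d .
\]
These are the Brezzi--Douglas--Marini and the Lagrange spaces, and $\dv D_h^k\subset\PP^{k-1}_{h0}$.

We use the trace inequality $h_T\|v\|_{\partial T}^2\le C(\|v\|_T^2+h_T^2|v|_{1,T}^2)$ and the usual inverse inequalities \cite{BS}. They give
\begin{equation}\label{eq:inv}
|v|_{1,h}+|v|_J\le C\|\hh^{-1}v\|\qquad\forall\,v\in D_h^k .
\end{equation}
The Scott--Zhang operator $I_h:H^1_0(\Omega)^d\to S_h^k$ of \cite{SZ} satisfies
\begin{equation}\label{eq:sz}
h_T^{-1}\|u-I_hu\|_T+|u-I_hu|_{1,T}\le Ch_T^m|u|_{m+1,\omega_T},\qquad 0\le m\le k .
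\end{equation}
For each $q\in L^2_0(\Omega)$ there is $u\in H^1_0(\Omega)^d$ such that \cite[Section III.3]{Gal}
\begin{equation}\label{eq:bog}
\dv u=q,\qquad |u|_1\le C\|q\| .
\end{equation}
Finally, for each $v\in D_h^1$ there is $s'\in S_h^1$ with
\begin{equation}\label{eq:avg}
|v-s'|_{1,h}\le C|v|_J .
\end{equation}
To see this, give $s'$ at each interior vertex the value of $v$ from one adjacent cell. Every vertex value of $v-s'$ is then a signed sum of at most $C$ jumps at that vertex, and \eqref{eq:avg} follows by scaling.

\subsection{Admissible velocity spaces}
For a matrix field $\sigma\in H^1(\Omega)^{d\times d}$ and a piecewise $H^1$ field $v$, define
\begin{equation}\label{eq:E}
E(\sigma,v):=\sum_{F\in\Fh}\int_F\sigma n_F\cdot[v]=(\sigma,\nabla_hv)+(\dv\sigma,v).
\end{equation}

\begin{definition}
A space $V_h$ with $S_h^k\subset V_h\subset D_h^k$ is \emph{admissible} if it has the following properties.
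\begin{itemize}
\item[(A1)] $|v|_J\le C|v|_{1,h}$ for all $v\in V_h$.
\item[(A2)] $|E(\sigma,v)|\le Ch^m\|\sigma\|_m|v|_J$ for all $v\in V_h$, all $1\le m\le k$ and all trace-free $\sigma\in H^m(\Omega)^{d\times d}$.
\item[(A3)] There is a linear map $\Pi_h:H^1_0(\Omega)^d\to V_h$ with $\dv\Pi_hu=P_h\dv u$ and
\[
|u-\Pi_hu|_{1,h}+|\Pi_hu|_J\le Ch^m|u|_{m+1},\qquad 0\le m\le k .
\]
\item[(A4)] $V_h$ has a basis whose members are each supported on at most $C$ cells, within a set of diameter at most $Ch$.
\end{itemize}
\end{definition}

\section{A stable conservative linear--constant pair}\label{sec:lin}

In this section $k=1$.

\subsection{Blocks of cells}
For $F\in\Fh^i$ let $w_F=\min\{|T^+|,|T^-|\}$, which is comparable to $h_F|F|$. On $\PP_h^0$ define
\[
\langle q,q'\rangle_*=\sum_{F\in\Fh^i}w_F[q][q'],\qquad |q|_*^2=\langle q,q\rangle_*\le2(d+1)\|q\|^2 .
\]
For a set $A$ of cells, let $|A|$ be its volume, $1_A$ its indicator function and $\per(A)=|1_A|_*^2$. Thus $\per(A)$ is the total weight of the interior faces separating $A$ from the other cells. We call $A$ connected if it is connected through faces.

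\begin{lemma}\label{lem:cut}
For each $\delta\in(0,1)$ there is $N=N(\delta,d,\gamma)$ such that every set $A$ of cells splits into connected sets $A_i$, of at most $N$ cells each, with
\[
\sum_i\per(A_i)\le\per(A)+\delta|A| .
\]
\end{lemma}
\begin{proof}
Let $L\ge1$. Choose $t\in[0,L)$ and $\xi\in[0,1)^d$ independently and uniformly at random. Give $T$ the level $\ell=\lfloor(\log h_T+t)/L\rfloor$. With $\eta_\ell=e^{(\ell+1)L-t}$ we have $e^{-L}\eta_\ell\le h_T<\eta_\ell$. Give $T$ the label
\[
\big(\ell,\ \lfloor x_T/(L\eta_\ell)+\xi\rfloor\big)\in\mathbb Z\times\mathbb Z^d ,
\]
where the integer part is taken in each component.

Let $T$ and $T'$ share a face. Their levels differ with probability at most $|\log(h_T/h_{T'})|/L\le C/L$. If both have level $\ell$, then $|x_T-x_{T'}|\le2\eta_\ell$, so for fixed $t$ their labels differ with probability at most $2d/L$. The faces between cells of $A$ have total weight at most $(d+1)|A|$. Hence, for some $(t,\xi)$, those between different labels have total weight at most $C|A|/L$. Take $L$ with $2C/L\le\delta$, and let the $A_i$ be the connected components of the label classes in $A$. This gives the inequality.

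A class of level $\ell$ lies in a cube of side $(L+2)\eta_\ell$, and its cells have volume at least $c(e^{-L}\eta_\ell)^d$. So it has at most $N=C(L+2)^de^{dL}$ cells.
\end{proof}

Fix $\delta\in(0,1)$; its value is specified in Lemma~\ref{lem:infsup}. A \emph{block} is a nonempty connected set $M$ of at most $N$ cells with $\per(M)\le2\delta|M|$. Let $\mathcal B$ be any maximal family of blocks no two of which have a cell in common. Such a family can be chosen greedily, and it need not cover the mesh. Define
\[
Q^\circ_h=\Big\{q\in\PP^0_h:\ \int_Mq=0\quad\forall\,M\in\mathcal B\Big\}.
\]

\begin{lemma}\label{lem:poin}
For $q\in Q_h^\circ$ we have $\|q\|\le C|q|_*$, where $C$ may depend on $\delta$.
\end{lemma}
\begin{proof}
Let $U$ be the set of cells belonging to members of $\mathcal B$. We first claim that
\begin{equation}\label{eq:iso}
\per(A)\ge\delta|A|\qquad\text{for all }A\subset\Th\setminus U .
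\end{equation}
Otherwise Lemma~\ref{lem:cut} gives $\sum_i\per(A_i)<2\delta\sum_i|A_i|$. Then some $A_i$ is a block, contrary to maximality.

Each $M\in\mathcal B$ is connected and has at most $N$ cells, so its cells have comparable volumes. As $q$ has mean zero on $M$, its values there are bounded by the sum of $|[q]|$ over the faces inside $M$. Therefore $\|q1_U\|\le C|q|_*$. The function $g=q-q1_U$ then satisfies $|g|_*\le|q|_*+C\|q1_U\|\le C|q|_*$. Applying \eqref{eq:iso} to the level sets of $g^2$ gives
\[
\delta\|g\|^2=\delta\int_0^\infty|\{g^2>t\}|\,dt\le\int_0^\infty\per(\{g^2>t\})\,dt=\sum_{F\in\Fh^i}w_F\,|[g^2]|\le\sqrt{2(d+1)}\,|g|_*\|g\| .
\]
Thus $\|g\|\le C|q|_*$ as well.
\end{proof}

\subsection{The velocity space and its basis functions}
For $F\in\Fh^i$, let $a^\pm$ be the vertex of $T^\pm$ opposite to $F$. The Raviart--Thomas function $\psi_F\in D_h^1$ equals $\pm(x-a^\pm)/(d|T^\pm|)$ on $T^\pm$ and vanishes elsewhere. It satisfies $(\dv\psi_F,q)=[q]_F$ for $q\in\PP_h^0$, and $\|\hh^{-1}\psi_F\|^2\le C/w_F$. So the operator
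\[
Gq:=\sum_{F\in\Fh^i}w_F[q]_F\,\psi_F
\]
has the properties
\begin{equation}\label{eq:G}
(\dv Gq,q')=\langle q,q'\rangle_*,\qquad\|\hh^{-1}Gq\|\le C|q|_*\qquad\forall\,q,q'\in\PP^0_h,
\end{equation}
with $C$ independent of $\delta$. Define
\begin{equation}\label{eq:V1}
V_h:=S_h^1+R_h,\qquad R_h:=GQ_h^\circ .
\end{equation}
On each cell, a field $r\in R_h$ is a constant vector plus a multiple of $x$. Hence
\begin{equation}\label{eq:dev}
\dev\nabla_hr=0\qquad\forall\,r\in R_h .
\end{equation}

\begin{lemma}\label{lem:split}
For $s\in S_h^1$ and $r\in R_h$ we have $|s|_1+\|\hh^{-1}r\|\le C|s+r|_{1,h}$.
\end{lemma}
\begin{proof}
Write $r=Gq$ with $q\in Q_h^\circ$. By \eqref{eq:G} and Lemma~\ref{lem:poin}, $|q|_*^2=(\dv r,q)\le C\|\dv r\|\,|q|_*$. Therefore
\begin{equation}\label{eq:rdiv}
\|\hh^{-1}r\|\le C\|\dv r\| .
\end{equation}
Since $s\in H^1_0(\Omega)^d$, integration by parts gives $\|\dv s\|^2=(\nabla s,\nabla s^{\mathsf T})\le|s|_1^2$. With $v=s+r$ and \eqref{eq:dev},
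\[
|v|_{1,h}^2=\|\dev\nabla s\|^2+\tfrac1d\|\dv v\|^2\ge\big(1-\tfrac1d\big)|s|_1^2+\tfrac1d\|\dv v\|^2 .
\]
This bounds $|s|_1$ and $\|\dv r\|\le\|\dv v\|+|s|_1$. Now use \eqref{eq:rdiv}.
\end{proof}

In particular the sum in \eqref{eq:V1} is direct. Also $G$ is injective on $Q_h^\circ$, by \eqref{eq:G} and Lemma~\ref{lem:poin}. Choose a spanning tree of the face-adjacency graph of each $M\in\mathcal B$. The nodal basis of $S_h^1$ is completed to a basis of $V_h$ by the functions
\begin{equation}\label{eq:basis}
G1_T\quad(T\text{ in no member of }\mathcal B),\qquad
G\Big(\frac{1_T}{|T|}-\frac{1_{T'}}{|T'|}\Big)\quad(\{T,T'\}\text{ a tree edge}).
\end{equation}
They are supported on connected sets of at most $d+2$ and $2d+2$ cells, whatever the size of the blocks.

\subsection{Stability and consistency}

\begin{lemma}\label{lem:infsup}
There is $\delta_0=\delta_0(\Omega,d,\gamma)\in(0,1)$ such that, if $\delta\le\delta_0$, then
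\[
\mu(q):=\sup_{0\ne v\in V_h}\frac{(\dv v,q)}{|v|_{1,h}}\ge c\|q\|\qquad\forall\,q\in\PP^0_{h0}.
\]
\end{lemma}
\begin{proof}
The constants in this proof do not depend on $\delta$. Take $u$ as in \eqref{eq:bog}. By \eqref{eq:sz} and the trace inequality, there is $C_0\ge1$ with
\begin{equation}\label{eq:ver}
\|q\|^2=(\dv I_hu,q)+\sum_{F\in\Fh^i}[q]\int_F(u-I_hu)\cdot n_F\le C_0\big(\mu(q)+|q|_*\big)\|q\| .
\end{equation}
Let $q_M$ be the mean of $q$ on $M$. Set $\bar q=\sum_{M\in\mathcal B}q_M1_M$ and $q^\circ=q-\bar q\in Q_h^\circ$. By the definition of a block,
\[
|\bar q|_*^2\le2\sum_{M\in\mathcal B}q_M^2\per(M)\le4\delta\|q\|^2 .
\]
Since $Gq^\circ\in V_h$, \eqref{eq:G} and \eqref{eq:inv} give
\[
|q^\circ|_*^2=(\dv Gq^\circ,q)-\langle q^\circ,\bar q\rangle_*\le\big(C\mu(q)+|\bar q|_*\big)|q^\circ|_* .
\]
Hence $|q|_*\le C\mu(q)+2|\bar q|_*\le C\mu(q)+4\sqrt\delta\,\|q\|$. Insert this in \eqref{eq:ver} and take $\delta_0=(8C_0)^{-2}$.
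\end{proof}

\begin{theorem}\label{thm:lin}
With $\delta=\delta_0$, the space \eqref{eq:V1} is admissible for $k=1$. Moreover, for $v\in V_h$, trace-free $\sigma\in H^1(\Omega)^{d\times d}$ and $u\in H^1_0(\Omega)^d$,
\begin{equation}\label{eq:local}
|E(\sigma,v)|\le C\|\hh\dv\sigma\|\,|v|_J,\qquad |u-\Pi_hu|_{1,h}+|\Pi_hu|_J\le C|u-I_hu|_1 .
\end{equation}
\end{theorem}
\begin{proof}
Let $v=s+r$. By \eqref{eq:inv} and Lemma~\ref{lem:split}, $|v|_J=|r|_J\le C\|\hh^{-1}r\|\le C|v|_{1,h}$. This is (A1).

Applying Lemma~\ref{lem:split} to $v-s'=(s-s')+r$, with $s'$ from \eqref{eq:avg}, gives $\|\hh^{-1}r\|\le C|v|_J$. For trace-free $\sigma$, \eqref{eq:dev} shows that $(\sigma,\nabla_hr)=0$. Thus $E(\sigma,v)=E(\sigma,r)=(\dv\sigma,r)$. The first bound in \eqref{eq:local} and (A2) follow.

By Lemma~\ref{lem:infsup}, $\dv:V_h\to\PP^0_{h0}$ has a linear right inverse $\mathcal R$ with $|\mathcal Rq|_{1,h}\le C\|q\|$. Set
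\[
\Pi_hu=I_hu+\mathcal RP_h\dv(u-I_hu).
\]
Then $\dv\Pi_hu=P_h\dv u$, and (A1) gives the second bound in \eqref{eq:local}. With \eqref{eq:sz} this proves (A3). Property (A4) follows from \eqref{eq:basis}.
\end{proof}

\begin{remark}
Suppose that $d=2$ and that $\Th$ arises by joining the edge midpoints of a coarser mesh. Then no blocks are needed: let $R_h$ be spanned by the $\psi_F$ with $F$ interior to a coarse triangle. Each corner cell has only one such edge, which gives \eqref{eq:rdiv}. To obtain $\Pi_h$, correct $I_hu$ by hat functions at the midpoints so as to match the fluxes through the coarse edges, and then by $R_h$ inside each coarse triangle.
\end{remark}

\section{Stable conservative pairs of higher degree}\label{sec:high}

In this section $k\ge2$. We first build an auxiliary space that has all the required properties except (A2), and then pass to a subspace.

\subsection{An auxiliary space}
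Among the cells having no vertex on $\partial\Omega$, choose a maximal family such that no cell of $\Th$ meets two of its members. Call these cells and their vertices \emph{marked}. Define
\[
W_h=\{v\in D_h^k:\ [v]_F(a)=0\text{ for each }F\in\Fh\text{ and each unmarked vertex }a\text{ of }F\}.
\]
Clearly $S_h^k\subset W_h$. Represent a piecewise $P_k$ field by its values at the Lagrange nodes of each cell. Every condition defining $W_h$, including $[v]\cdot n_F=0$, is a set of linear relations, each among the values at a single node. So $W_h$ is a direct sum over the nodes. It has a \emph{nodal basis}, each member of which is supported on cells containing one node.

\begin{lemma}\label{lem:jump}
For $v\in W_h$ we have $|v|_J\le C|v|_{1,h}$.
\end{lemma}
\begin{proof}
The oscillation of $v$ on a cell $T$ is at most $Ch_T^{1-d/2}|v|_{1,T}$. If $F$ has an unmarked vertex, then $[v]$ vanishes at that vertex, and so
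\begin{equation}\label{eq:goodface}
h_F^{-1}\|[v]\|_F^2\le C\sum_{T\supset F}|v|_{1,T}^2 .
\end{equation}
If all vertices of $F$ are marked, they belong to one marked cell, so $F$ is a face of that cell.

It remains to treat the faces $F_0,\dots,F_d$ of a marked cell $T$. Let $T_i$ be the neighbour across $F_i$, and put $\vartheta=h_T^{1-d/2}\|\nabla_hv\|_{\omega_T}$. The cells containing $F_i\cap F_j$, $i\ne j$, form a closed ring, because $T$ has no boundary vertex. Follow this ring from $T_i$ to $T_j$, avoiding $T$. The faces crossed are not faces of $T$. They meet $T$, so they are not faces of another marked cell either. Hence \eqref{eq:goodface} applies to them, and $|v(x_{T_i})-v(x_{T_j})|\le C\vartheta$.

Normal continuity gives $|(v(x_T)-v(x_{T_i}))\cdot n_{F_i}|\le C\vartheta$. Consequently $|(v(x_T)-v(x_{T_0}))\cdot n_{F_i}|\le C\vartheta$ for all $i$. By shape regularity $|v(x_T)-v(x_{T_0})|\le C\vartheta$, and therefore $|[v]|\le C\vartheta$ on $\partial T$. Summing over all faces proves the lemma.
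\end{proof}

\begin{lemma}\label{lem:bubble}
There is a linear map $e\mapsto b$ from $H^1_0(\Omega)^d$ to $W_h$ such that
\[
\dv b=P_h\dv e,\qquad \|\hh^{-1}b\|\le C\big(\|\hh^{-1}e\|+|e|_1\big).
\]
\end{lemma}
\begin{proof}
For $F\in\Fh^i$, choose two vertices $a_1,a_2$ of $F$. Let $\chi_F=\pm\lambda_1\lambda_2(a_1-a^\pm)/|T^\pm|$ on $T^\pm$, and $\chi_F=0$ elsewhere. This field vanishes at all vertices. Its normal component is $d\lambda_1\lambda_2/|F|$ on both sides of $F$ and zero on the other faces. Thus $\chi_F\in W_h$ and $\int_F\chi_F\cdot n_F=1/(d+1)$. Put
\[
b_1=(d+1)\sum_{F\in\Fh^i}\Big(\int_Fe\cdot n_F\Big)\chi_F .
\]
Then $\dv(e-b_1)$ has mean zero on each cell. The trace inequality gives $\|\hh^{-1}b_1\|\le C(\|\hh^{-1}e\|+|e|_1)$.

On a cell $T$, consider the span of the fields $\lambda_i\lambda_j\,\pi\,(a_j-a_i)$ with $i\ne j$ and $\pi\in P_{k-2}(T)$. They have zero normal trace and vanish at the vertices, so their zero extensions lie in $W_h$. The divergence maps this span onto $P_{k-1}(T)\cap L^2_0(T)$. Indeed, if $q\in P_{k-1}(T)$ is orthogonal to the range, the choice $\pi=(a_j-a_i)\cdot\nabla q$ gives $\int_T\lambda_i\lambda_j\pi^2=0$, so $q$ is constant. By an affine Piola map to a reference cell, we find a sum $b_2$ of such fields with $\dv b_2=P_h\dv(e-b_1)$ and $\|\hh^{-1}b_2\|\le C\|\dv(e-b_1)\|$. Take $b=b_1+b_2$.
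\end{proof}

\subsection{Divergence-free functions on a cell patch}
The next lemma is the reason for relaxing continuity at the marked vertices. For $d=2$, the field $\zeta_T$ in its proof is a multiple of the function $w_{T,e}$ of \cite{LZ}.

\begin{lemma}\label{lem:corr}
Let $T$ be marked. For each trace-free matrix $A$ there is $z_{T,A}\in W_h$, depending linearly on $A$ and supported on $T$ and its $d+1$ neighbours, such that
\[
\dv z_{T,A}=0,\qquad\int_\Omega\nabla_hz_{T,A}=|T|A,\qquad\|z_{T,A}\|_{L^\infty}\le Ch_T|A| .
\]
\end{lemma}
\begin{proof}
Let $F$ be the face opposite to $a_0$, and let $t_i=a_i-a_0$. The derivative along $t_i$ is $\partial/\partial\lambda_i$ in the coordinates $\lambda_1,\dots,\lambda_d$. Define
\[
g=\lambda_1+\lambda_2+2\sum_{i=3}^d\lambda_i-\frac{2(d-1)}{d+1},\qquad
\zeta_T=\lambda_1(g+\lambda_2)\,t_1-\lambda_2(g+\lambda_1)\,t_2 .
\]
This quadratic field has divergence $(g+\lambda_1+\lambda_2)-(g+\lambda_1+\lambda_2)=0$. It vanishes at all vertices other than $a_1$ and $a_2$. For $i\ge1$, $\zeta_T\cdot\nabla\lambda_i$ vanishes on $\{\lambda_i=0\}$, while $\zeta_T\cdot\nabla\lambda_0=(\lambda_2-\lambda_1)g$.

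Since $g(x_T)=0$, every derivative $\partial/\partial\lambda_i$ of $\lambda_1(g+\lambda_2)$ and of $\lambda_2(g+\lambda_1)$ equals $2/(d+1)$ at $x_T$. As $\nabla\zeta_T$ is affine,
\[
\frac1{|T|}\int_T\nabla\zeta_T=\frac2{d+1}(t_1-t_2)\otimes\sum_{i=1}^d\nabla\lambda_i=\frac2{d+1}(a_2-a_1)\otimes\nabla\lambda_0 .
\]
Define $\zeta_{T'}$ in the same way on the neighbour $T'$ across $F$, keeping the numbering of the vertices of $F$. Its coordinate $\lambda_0'$ satisfies $\nabla\lambda_0'=-(|T|/|T'|)\nabla\lambda_0$. Hence the field equal to $\zeta_T$ on $T$, to $-(|T|/|T'|)\zeta_{T'}$ on $T'$ and to zero elsewhere has continuous normal components. It lies in $W_h$ because $a_1$ and $a_2$ are marked. It is divergence-free and bounded by $Ch_T$, and its cellwise gradient has integral
\[
\frac{2|T|}{d+1}\Big(1+\frac{|T|}{|T'|}\Big)(a_2-a_1)\otimes\nabla\lambda_0 .
\]
Rescaling and renumbering, we obtain the lemma for $A=t\otimes\nabla\lambda_j$, where $t$ is any edge vector of the face opposite to $a_j$.

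Now let $A$ be any trace-free matrix. We have $\sum_j(a_j-x_T)\otimes\nabla\lambda_j=I$, so the numbers $A(a_j-x_T)\cdot\nabla\lambda_j$ sum to zero. There is therefore a unique vector $\xi$ for which $\tau_j:=A(a_j-x_T)+\xi$ is orthogonal to $\nabla\lambda_j$ for every $j$. Then $A=\sum_j\tau_j\otimes\nabla\lambda_j$ and $|\tau_j|\le Ch_T|A|$. Expand $\tau_j$ in $d-1$ independent edge vectors of the face opposite to $a_j$. The coefficients are linear in $A$ and bounded by $C|A|$, which finishes the proof.
\end{proof}

\subsection{The velocity space}
Since $\Omega$ is Lipschitz, there are $\kappa,H_0>0$ with the following property. For $H\le H_0$, each point of $\overline\Omega$ lies within $\kappa H$ of the center of an open ball of radius $H$ contained in $\Omega$. Put $H=Kh$, where $K>4$ is specified in Lemma~\ref{lem:moment}. If $H>H_0$, we set $V_h=W_h$.

If $H\le H_0$, choose a maximal family of disjoint open balls $B_y=B(y,H)\subset\Omega$, $y\in Y$. Assign each face to a center nearest to its barycenter. This partitions $\Fh$ into groups $\mathcal F_y$, and every face contained in $B_y$ belongs to $\mathcal F_y$. By maximality, the faces of $\mathcal F_y$ and their adjacent cells lie in $B_y^*=B(y,(\kappa+3)H)$. The balls $B_y^*$ have bounded overlap.

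Let $E_y$ and $|\cdot|_{J,y}$ be defined like $E$ and $|\cdot|_J$, with the sums over faces restricted to $\mathcal F_y$. Let $\Sigma$ be the space of trace-free matrices whose entries are polynomials on $\mathbb R^d$ of degree at most $k-1$. Define
\begin{equation}\label{eq:Vk}
V_h:=\{v\in W_h:\ E_y(\tau,v)=0\quad\forall\,\tau\in\Sigma,\ y\in Y\}.
\end{equation}
Continuous fields have no jumps, so $S_h^k\subset V_h$.

\begin{lemma}\label{lem:moment}
There is $K=K(d,k,\gamma)$ for which the following holds when $H\le H_0$. Let $y\in Y$, and let $\Lambda$ be a linear functional on $\Sigma$. Write $\|\tau\|_y=H^{d/2}\sup_{B_y}|\tau|$, and denote the dual norm by $\|\cdot\|_y'$. Then there is a divergence-free $z\in W_h$, linear in $\Lambda$ and supported in $B(y,H/2+h)$, such that
\[
E_y(\tau,z)=\Lambda(\tau)\quad\forall\,\tau\in\Sigma,\qquad\|\hh^{-1}z\|\le C\|\Lambda\|_y' .
\]
\end{lemma}
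\begin{proof}
The constants in this proof do not depend on $K$. For $\sigma\in\Sigma$ put
\[
z(\sigma)=\sum_Tz_{T,\sigma(x_T)},
\]
where $T$ runs over the marked cells in $B(y,H/2)$. The summands are supported on disjoint sets of cells, so $\|\hh^{-1}z(\sigma)\|\le C\|\sigma\|_y$. The support of $z(\sigma)$ lies in $B(y,H/2+h)$, and hence $E_y(\cdot,z(\sigma))=E(\cdot,z(\sigma))$.

Let $M_\sigma=\sup_{B_y}|\sigma|$. By scaling and equivalence of norms on $\Sigma$, we have $|\nabla\sigma|\le CM_\sigma/H$ on $B_y$. For the same reason, there is a ball $B'\subset B(y,H/2)$ of radius $c_1H$ on which $|\sigma|\ge c_1M_\sigma$, with $c_1=c_1(d,k)>0$. By \eqref{eq:E}, Lemma~\ref{lem:corr} and the inverse inequality,
\begin{equation}\label{eq:coer}
E_y(\sigma,z(\sigma))\ge\sum_T|T|\,|\sigma(x_T)|^2-C\frac hH\,H^dM_\sigma^2 .
\end{equation}

Assume $c_1K>6$, and let $T'$ be a cell meeting the ball concentric with $B'$ of half the radius. Then $T'$ has no boundary vertex. By maximality of the marked family, some cell meets both $T'$ and a marked cell $T$. This $T$ lies in $B'$ and satisfies $|T'|\le C|T|$. Each $T$ arises from at most $C$ cells $T'$. So the marked cells in $B'$ have total volume at least $cH^d$, and \eqref{eq:coer} gives
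\[
E_y(\sigma,z(\sigma))\ge(c-C/K)\|\sigma\|_y^2 .
\]
Fix $K$ so large that $C/K\le c/2$. The bilinear form $(\sigma,\tau)\mapsto E_y(\tau,z(\sigma))$ is then coercive on the finite-dimensional space $\Sigma$. Hence there is a unique $\sigma$ with $E_y(\cdot,z(\sigma))=\Lambda$, and $\|\sigma\|_y\le C\|\Lambda\|_y'$.
\end{proof}

\begin{theorem}\label{thm:high}
For every $k\ge2$, the space $V_h$ is admissible.
\end{theorem}
\begin{proof}
Property (A1) is inherited from Lemma~\ref{lem:jump}. For the other three, suppose first that $H\le H_0$.

\emph{(A2).} Extend the entries of $\sigma$ to $\mathbb R^d$ by Stein's linear extension operator, which is bounded from $H^m(\Omega)$ to $H^m(\mathbb R^d)$ \cite[Chapter VI]{Stein}. The extension is trace-free. So is its averaged Taylor polynomial $\sigma_y$ of degree $m-1$ on $B_y^*$, and thus $\sigma_y\in\Sigma$. The trace inequality and the Bramble--Hilbert lemma \cite{BS} give
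\[
\sum_{F\in\mathcal F_y}h_F\|\sigma-\sigma_y\|_F^2\le C\big(\|\sigma-\sigma_y\|_{B_y^*}^2+h^2|\sigma-\sigma_y|_{1,B_y^*}^2\big)\le CH^{2m}|\sigma|_{m,B_y^*}^2 .
\]
For $v\in V_h$ we have $E(\sigma,v)=\sum_yE_y(\sigma-\sigma_y,v)$. The Cauchy--Schwarz inequality and bounded overlap now yield (A2).

\emph{(A3).} Let $b$ be given by Lemma~\ref{lem:bubble} for $e=u-I_hu$. We have $\sum_{F\in\mathcal F_y}h_F|F|\le CH^d$, and $\sup_{B_y^*}|\tau|\le C\sup_{B_y}|\tau|$ for $\tau\in\Sigma$. It follows that $\|E_y(\cdot,b)\|_y'\le C|b|_{J,y}$. Let $z_y$ be given by Lemma~\ref{lem:moment} for $\Lambda=-E_y(\cdot,b)$, and set
\[
\Pi_hu=I_hu+b+\sum_{y\in Y}z_y .
\]
The field $z_y$ jumps only on faces of $\mathcal F_y$, so $\Pi_hu\in V_h$. Also $\dv\Pi_hu=\dv I_hu+P_h\dv e=P_h\dv u$. The $z_y$ have disjoint supports, and so
\[
\Big\|\hh^{-1}\sum_yz_y\Big\|\le C|b|_J\le C\|\hh^{-1}b\| .
\]
The estimate in (A3) follows from \eqref{eq:inv}, Lemma~\ref{lem:bubble} and \eqref{eq:sz}.

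\emph{(A4).} Let $\Phi_y$ be the set of nodal basis functions of $W_h$ supported in $B_y$. They jump only on faces of $\mathcal F_y$. Since $K>4$, the fields of Lemma~\ref{lem:moment} lie in their span. So the functionals $E_y(\cdot,\varphi)$, $\varphi\in\Phi_y$, span the dual of $\Sigma$. Select $\dim\Sigma$ members of $\Phi_y$ whose functionals form a basis, and call them the pivots of $y$.

To each nodal basis function $\varphi$ that is not a pivot, add the unique combination of pivots that places the sum in $V_h$. These sums form a basis of $V_h$. Each involves only the pivots of those $y$ for which $\mathcal F_y$ contains a face in the support of $\varphi$. There are at most $C$ such $y$, all within $CH$ of that support. This proves (A4).

If $H>H_0$, then $V_h=W_h$. We take $\Pi_hu=I_hu+b$ and the nodal basis. The trace inequality gives $|E(\sigma,v)|\le C\|\sigma\|_1|v|_J$, which implies (A2) because $h>H_0/K$.
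\end{proof}

\section{A conservative scheme of optimal order}\label{sec:scheme}

\subsection{The Stokes problem}
Let $V_h$ be the space of Theorem~\ref{thm:lin} if $k=1$, and that of Theorem~\ref{thm:high} if $k\ge2$. The scheme seeks $(u_h,p_h)\in V_h\times\PP^{k-1}_{h0}$ with
\begin{equation}\label{eq:scheme}
\left\{\begin{aligned}
\varepsilon^2(\nabla_hu_h,\nabla_hv)-(\dv v,p_h)&=(f,v)&&\forall\,v\in V_h,\\
(\dv u_h,q)&=0&&\forall\,q\in\PP^{k-1}_{h0}.
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $k\ge1$, and let $\Th$ be any shape-regular simplicial mesh of $\Omega$.
\begin{itemize}
\item[(i)] The seminorm $|\cdot|_{1,h}$ is a norm on $V_h$, $\dv V_h=\PP^{k-1}_{h0}$, and
\[
\sup_{0\ne v\in V_h}\frac{(\dv v,q)}{|v|_{1,h}}\ge c\|q\|\qquad\forall\,q\in\PP^{k-1}_{h0}.
\]
Problem \eqref{eq:scheme} has a unique solution, and $\dv u_h=0$.
\item[(ii)] If the solution of \eqref{eq:stokes} has $u\in H^{m+1}(\Omega)^d$ with $1\le m\le k$, then
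\[
|u-u_h|_{1,h}+|u_h|_J+\varepsilon^{-2}\|P_hp-p_h\|\le Ch^m\|u\|_{m+1}.
\]
If also $p\in H^m(\Omega)$, then $\|p-p_h\|\le Ch^m(\varepsilon^2\|u\|_{m+1}+|p|_m)$. For $k=1$, the right side of the first estimate can be replaced by $C(\sum_Th_T^2|u|_{2,T}^2)^{1/2}$.
\item[(iii)] Suppose in addition that, for each $g\in L^2(\Omega)^d$, the Stokes solution $(\phi,\rho)$ with unit viscosity and force $g$ satisfies $\|\phi\|_2+\|\rho\|_1\le C\|g\|$. Then $\|u-u_h\|\le Ch^{m+1}\|u\|_{m+1}$.
\end{itemize}
The constants depend only on $\Omega$, $d$, $k$ and $\gamma$.
\end{theorem}
\begin{proof}
(i) If $|v|_{1,h}=0$, then $v$ is piecewise constant. By (A1) it has no jumps, including on $\partial\Omega$, so $v=0$. Given $q\in\PP^{k-1}_{h0}$, apply $\Pi_h$ to the field in \eqref{eq:bog}. By (A3) with $m=0$, we obtain $v\in V_h$ with $\dv v=q$ and $|v|_{1,h}\le C\|q\|$. Unique solvability follows, and the choice $q=\dv u_h$ gives $\dv u_h=0$.

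(ii) Since $u\in H^2(\Omega)^d$, we have $p\in H^1(\Omega)$. Test \eqref{eq:stokes} with $v\in V_h\subset H_0(\dv,\Omega)$, use \eqref{eq:E}, and subtract \eqref{eq:scheme}. This gives
\begin{equation}\label{eq:err}
(\nabla_h(u-u_h),\nabla_hv)-\varepsilon^{-2}(P_hp-p_h,\dv v)=E(\nabla u,v).
\end{equation}
The matrix $\nabla u$ is trace-free, so (A1) and (A2) give $|E(\nabla u,v)|\le Ch^m\|u\|_{m+1}|v|_{1,h}$. The field $v=u_h-\Pi_hu$ is divergence-free, and \eqref{eq:err} yields
\[
|v|_{1,h}^2=(\nabla_h(u-\Pi_hu),\nabla_hv)-E(\nabla u,v)\le Ch^m\|u\|_{m+1}|v|_{1,h}.
\]
With (A1) and (A3), this bounds $|u-u_h|_{1,h}$ and $|u_h|_J$. The bound for $P_hp-p_h$ follows from \eqref{eq:err} and (i). The bound for $p-p_h$ then follows from $\|p-P_hp\|\le Ch^m|p|_m$. For $k=1$, use \eqref{eq:local} and \eqref{eq:sz} in place of (A2) and (A3).

(iii) Take $g=u-u_h$. This field is divergence-free and lies in $H_0(\dv,\Omega)$, so $(\nabla\rho,g)=0$. By \eqref{eq:E}, and by \eqref{eq:err} with the divergence-free test function $\Pi_h\phi$,
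\[
\|g\|^2=-(\Delta\phi,g)=(\nabla_h(\phi-\Pi_h\phi),\nabla_hg)+E(\nabla u,\Pi_h\phi)+E(\nabla\phi,u_h).
\]
By (A2), (A3) and (ii), each of the three terms is at most $Ch^{m+1}\|u\|_{m+1}\|\phi\|_2$. Since $\|\phi\|_2\le C\|g\|$, the claim follows.
\end{proof}

\subsection{The biharmonic equation}
Let $d=2$, let $\Omega$ be simply connected, and set
\[
X_h=\{w\in\PP_h^{k+1}\cap H^1_0(\Omega):\ \curl w\in V_h\}.
\]
For $k=1$ this space consists of continuous piecewise quadratics. The corresponding space in \cite{LZ} also uses the cubic bubble.

\begin{corollary}
Let $w\in H^2_0(\Omega)\cap H^{k+2}(\Omega)$ and $g=\Delta^2w$. There is a unique $w_h\in X_h$ with $(\nabla_h^2w_h,\nabla_h^2\chi)=\langle g,\chi\rangle$ for all $\chi\in X_h$, and $\|\nabla_h^2(w-w_h)\|\le Ch^k\|w\|_{k+2}$.
\end{corollary}
\begin{proof}
Every divergence-free field in $H_0(\dv,\Omega)$ has a unique stream function in $H^1_0(\Omega)$. Hence $\curl$ maps $X_h$ bijectively onto the divergence-free subspace of $V_h$. With $u=\curl w$ we have $\langle g,\chi\rangle=-(\Delta u,\curl\chi)$. So the discrete problem says that $\curl w_h$ is the velocity of \eqref{eq:scheme} for $\varepsilon=1$ and $f=-\Delta u$. Apply Theorem~\ref{thm:main}.
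\end{proof}

\section{Concluding remarks}\label{sec:conc}

The least velocity degree of a stable, convergent and strictly conservative pair on general simplicial meshes is one, in every dimension. Each degree $k\ge1$ admits such a pair with the optimal order $k$. As in \cite{LZ}, the spaces are not given by a Ciarlet triple. They are nonconforming, so the stability of the Scott--Vogelius pair itself is not addressed.

The numbers $\delta$ and $K$ enter the choice of the space and do not appear in the bilinear forms. We have not optimized them, and we report no numerical experiments.

For $k=1$, both the basis and the energy error bound are local with respect to the cell sizes. For $k\ge2$, the groups $\mathcal F_y$ are tied to the largest cell size, and the support of a basis function need not be connected. We do not know whether an equally local construction exists for $k\ge2$ on arbitrarily graded meshes.

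\appendix
\section{Edgewise continuity of means is incompatible with degree one}\label{sec:app}

For $d=2$, the linear candidate of \cite{LZ} is
\[
V^1_{h0}=\Big\{v\in D_h^1:\ \int_F[v]=0\quad\forall\,F\in\Fh\Big\}.
\]
It is observed numerically there that its inf-sup constant over $\dv V_{h0}^1$ decays like $h$ on a three-directional mesh. We show that on such meshes it has an exact spurious pressure. Consequently no subspace of $V^1_{h0}$ is stable with $\PP^0_{h0}$ on general triangulations.

\begin{proposition}
Cut each square of a uniform grid along the direction $(1,1)$. Let $\Omega$ be a union of the resulting triangles that contains a full square. Then there is $q\in\PP^0_{h0}\setminus\{0\}$ with $(\dv v,q)=0$ for all $v\in V^1_{h0}$.
\end{proposition}
\begin{proof}
Scale the squares to unit size, and extend $v=(v_1,v_2)$ by zero. Let $L_{ij}$ and $U_{ij}$ be the lower and upper triangles of the square with lower left corner $(i,j)$. The jumps of $v$ are tangential and affine, with mean zero. So, with $t=x_2-j$,
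\[
v|_{U_{ij}}-v|_{L_{i-1,j}}=\alpha_{ij}(1-2t)(0,1),\qquad v|_{U_{ij}}-v|_{L_{ij}}=\beta_{ij}(1-2t)(1,1)
\]
on the vertical and diagonal edges, respectively. The component $v_2$ is continuous across horizontal edges. Adding its jumps around the vertex $(i,j)$ gives
\[
\beta_{ij}+\beta_{i-1,j-1}=\alpha_{ij}+\alpha_{i,j-1}.
\]
Multiply by $(-1)^j(2i-j)$ and sum over all $i,j$. The result is $\sum_{i,j}(-1)^j(\alpha_{ij}+\beta_{ij})=0$.

Now write $\dv v=(\partial_1+\partial_2)v_1+\partial_2(v_2-v_1)$. Differentiating the two jumps along their edges gives
\[
\sum_i\big(\dv v|_{U_{ij}}-\dv v|_{L_{ij}}\big)=-2\sum_i(\alpha_{ij}+\beta_{ij}).
\]
Hence the function equal to $(-1)^j$ on $U_{ij}$ and to $-(-1)^j$ on $L_{ij}$ is orthogonal to $\dv v$. It is not constant on $\Omega$, and subtracting its mean gives $q$.
\end{proof}

\end{document}
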